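\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{lemm}{Lemma}[section]
\newtheorem{theo}[lemm]{Theorem}
\newtheorem{prop}[lemm]{Proposition}
\newtheorem{coro}[lemm]{Corollary}
\theoremstyle{definition}
\newtheorem{rema}[lemm]{Remark}
\def\zR{\mathbb R}
\def\O{{\cal O}}
\def\cS{{\cal S}}
\def\N{{\cal N}}
\def\J{{\cal J}}
\def\bU{{\mathbb U}}
\def\bY{{\mathbb Y}}
\def\bG{{\mathbb G}}
\def\ep{\varepsilon}
\def\f{\varphi}
\def\supp{\operatorname{supp}}

\begin{document}
\title{H\"OLDER HOMOTOPY OF UNITARIES AND STATES\\ IN A II$_1$ FACTOR}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $M$ be a II$_1$ factor, $1\le p<\infty$ and $0<\alpha\le 1$. We compute the $\alpha$-H\"older homotopy groups, for the $p$-norm of the trace, of the unitary group of $M$, of the space of partial isometries with a given initial projection, and of the unitary orbit of a state whose density has finite spectrum. Although the $p$-norm induces the strong operator topology, in which these spaces are weakly contractible, the $n$-th H\"older group equals the $n$-th homotopy group for the {\it operator norm} when $n+1<\alpha p$, or when $\alpha=1$ and $n+1=p$. In all other cases it is zero.

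We also prove, for $\alpha<1$, that all $\alpha$-H\"older families of equivalent projections parametrized by cubes lift to $\alpha$-H\"older families of unitaries if and only if
$$\alpha p\notin[2,3]\cup[4,5]\cup[6,7]\cup\cdots .$$
\end{abstract}

\section{Introduction}

By Kuiper's theorem \cite{kui}, the unitary group of an infinite dimensional Hilbert space is contractible in norm. For a II$_1$ factor $M$ the answer depends on the topology. In norm, Araki, M. Smith and L. Smith \cite{ass} found that $\pi_1(U(M))=\zR$, and Schr\"oder \cite{sch} that all the odd homotopy groups are $\zR$ and the even ones vanish. In the strong operator topology, Popa and Takesaki \cite{pota} contracted $U(M)$ for a class of factors which includes the hyperfinite one (see also \cite{oza}), and Jekel \cite{jek} did so for every II$_1$ factor with separable predual.

Andruchow and Varela \cite{av} carried both theories over to partial isometries and states. Their two questions were what the homotopy groups of these spaces are, and when the natural maps between them are fibrations. For the strong topology, Jekel, Ryder and White \cite{jrw} have now shown that in any II$_1$ factor two continuous families of projections with equal traces, over a compact space, are equivalent through a continuous family of partial isometries.

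So the norm topology retains all of the K-theory of $M$, and the strong topology none of it. In this paper we determine what lies in between. On bounded sets the strong topology is given by each of the norms $\|x\|_p=\tau(|x|^p)^{1/p}$, $1\le p<\infty$, whose geometry on homogeneous spaces was studied in \cite{acl}. We ask the two questions above for maps which are $\alpha$-H\"older in one of these norms. It turns out that K-theory reappears, one degree at a time, as $\alpha p$ grows.

The spaces $Y$ to be considered are $U(M)$ and
$$
\cS_e=\{v\in M: v^*v=e\},\qquad \O_a=\{uau^*:u\in U(M)\},
$$
where $e\ne0,1$ is a projection and $a$ is selfadjoint with $r$ spectral values, $2\le r<\infty$. Thus $\O_e$ is a Grassmannian, and if $a$ is a density then $\O_a$ is the unitary orbit of the state $\tau(a\,\cdot)$. Let
$$
\nu=\begin{cases}\text{the largest integer}<\alpha p&\text{if }\alpha<1,\\
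\text{the largest integer}\le p&\text{if }\alpha=1.\end{cases}
$$
Our main result (Theorem \ref{main}) says that for every II$_1$ factor the H\"older homotopy groups are
$$
\pi_n^{\alpha,p}(Y)=\begin{cases}\pi_n(Y,\|\ \|)&\text{if }n<\nu,\\ 0&\text{if }n\ge\nu.\end{cases}
$$
These are the groups of a Postnikov section of $(Y,\|\ \|)$. For instance, in the $2$-norm $U(M)$ has Lipschitz fundamental group $\zR$, so that no contraction of it can be Lipschitz; its other Lipschitz groups vanish, and so do all its $\alpha$-H\"older groups for $\alpha<1$. We also obtain that Lipschitz maps from subsets of Euclidean spaces into $U(M)$ always extend exactly when $p<2$, and into $\O_a$ exactly when $p<3$.

The answer to the second question is not monotone in the regularity. For $\alpha<1$, the map $U(M)\to\O_a$ and the projective bundle $\cS_e\to\O_e$ are fibrations for H\"older maps of cubes if and only if $\alpha p$ lies in none of the intervals $[2,3],[4,5],[6,7],\dots$ (Theorem \ref{lift}). This is the exact range in which the comparison theorem of \cite{jrw}, for families of constant trace over cubes, has an $\alpha$-H\"older version.

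Section 3 contains the operator algebraic part of the proofs. There we show that a sphere in $Y$ with bounded Lipschitz constant in norm, and with size $\ep$ in $p$-norm, has a homotopy class of size at most $C\ep^p$, and that this class is the only obstruction to filling it with similar bounds. In section 4 we extend a H\"older map to a collar divided into dyadic cells. A $k$-dimensional cube contains $2^{jk}$ cells of side $2^{-j}$, and each one contributes an obstruction of size $2^{-j\alpha p}$; this accounts for the threshold. In section 5 the cells of higher dimension are filled by cones whose vertex is a random variable, independent of the boundary values. A general factor contains no such variable globally, so we use a different one on each cell, and relate them by a field of hyperfinite subfactors. Section 6 treats liftings.

Several of these devices have known antecedents. Extension over the skeleta of a Whitney decomposition is used in \cite{alm} and \cite{ls}, obstruction theory with bounded cochains in \cite{cdmw}, and averaging over the centre of a radial projection in \cite{ff}. A commuting copy of $L^\infty$ serves to combine unitaries in \cite{oza}. The truncation itself is analogous to the fact that a Sobolev map has a homotopy type only on a skeleton \cite{whi}, \cite{hl}. For H\"older homotopy groups of other spaces see \cite{hms}.

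\section{Preliminaries and notations}

Throughout, $M$ is a II$_1$ factor with trace $\tau$, not necessarily with separable predual, and $I=[0,1]$. We fix $p$ and $\alpha$ and put $s=\alpha p$. Note that $\nu\le s\le\nu+1$, that $s=\nu$ occurs only if $\alpha=1$, and that $s=\nu+1$ occurs only if $\alpha<1$. The word {\it norm} alone refers to the operator norm, and {\it H\"older} means $\alpha$-H\"older for $\|\ \|_p$. For $n\ge1$, $\pi_n^{\alpha,p}(Y)$ is the group of based H\"older maps $S^n\to Y$ modulo based H\"older homotopies. A map represents zero if and only if it has a H\"older extension to the ball.

The base point of $Y=U(M),\cS_e,\O_a$ is $y_0=1,e,a$, respectively. Write $u\cdot x=ux$ in the first two cases and $u\cdot x=uxu^*$ in the third. If $N\subset M$ is a II$_1$ subfactor containing $y_0$, put $Y(N)=U(N)\cdot y_0$. The spectral projections $e_1(y),\dots,e_r(y)$ of $y\in\O_a$ are fixed polynomials in $y$, and we write $e_l=e_l(a)$.

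\begin{lemm}\label{trans}
There is a constant $C$ such that for all $y,y'\in Y(N)$ there is $u\in U(N)$ with $u\cdot y=y'$ and $\|u-1\|_p\le C\|y-y'\|_p$. If $\|y-y'\|$ is small, one can take $u=u(y,y')=b(b^*b)^{-1/2}$, where $b$ is a fixed $*$-polynomial in $y,y'$ which equals $1$ when $y=y'$.
\end{lemm}
\begin{proof}
Put $b=y'y^*+(1-y'y'^*)(1-yy^*)$ in the first two cases, and $b=\sum e_l(y')e_l(y)$ in the third. This contraction is an orthogonal sum of blocks acting between projections of equal trace. Hence $b=u|b|$ for a unitary $u$ with the same block form, and $u\cdot y=y'$. Finally $\|u-b\|_p\le\|1-b^*b\|_p\le2\|b-1\|_p\le C\|y-y'\|_p$.
\end{proof}

We shall use the following theorem (\cite{sch}; see also \cite{rie}). {\it If $\N$ is a von Neumann algebra of type II$_1$, the natural map $\pi_k(U(\N),\|\ \|)\to K_{k+1}(\N)$ is an isomorphism for all $k\ge0$.} So this group is zero for even $k$, and for odd $k$ the centre valued trace identifies it with the selfadjoint part of the centre.

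By Lemma \ref{trans}, $U(N)\to Y(N)$ is a principal bundle in norm. Its group is $U((1-e)N(1-e))$ for $\cS_e$, and $\prod U(e_lNe_l)$ for $\O_a$. The exact sequence shows that $\Pi_k=\pi_k(Y(N),\|\ \|)$ does not depend on $N$, and that it is zero except in the cases
$$
\Pi_k=\zR\quad(Y=U(M),\ k\text{ odd}),\qquad
\Pi_k=\{t\in\zR^r:\textstyle\sum t_l=0\}\quad(Y=\O_a,\ k\ge2\text{ even}).
$$
Since $Y$ is a group or is simply connected, a norm continuous map $g$ of an oriented $k$-sphere has a class $[g]\in\Pi_k$, regardless of base points. For $\O_a$, its $l$-th coordinate is the class of $e_l(g)$ in $\pi_k(\O_{e_l})=\zR$.

Polar decomposition and Riesz projections exhibit $Y$ as an analytic retract of an open subset of $M$. Thus norm continuous maps of polyhedra can be approximated by norm Lipschitz ones, without change on a subcomplex where they are already Lipschitz. This gives a natural homomorphism $\Pi_n\to\pi_n^{\alpha,p}(Y)$.

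At the endpoints we shall need the Chern forms. For $k\ge1$ put
$$
\omega(g)=\tau((g^*dg)^k)\quad(k\text{ odd}),\qquad \omega(g)=\tau(g\,(dg)^k)\quad(k\text{ even}),
$$
and let $Y_k$ be $U(M)$ or $\O_e$, accordingly.

\begin{lemm}\label{forms}
\begin{enumerate}
\item[a)] Let $g$ map $\zR^{k+1}$ to the unit ball of $M$, and be $L$-Lipschitz for $\|\ \|_{k+1}$. Then $\omega(g)$ and its distributional differential are bounded, $|d\omega(g)|\le C_kL^{k+1}$, and $d\omega(g)=0$ on every open set which $g$ maps into $Y_k$.
\item[b)] There is $\kappa_k\ne0$ such that $\int\omega(g)=\kappa_k[g]$ for every norm Lipschitz $g:S^k\to Y_k$.
\end{enumerate}
\end{lemm}
\begin{proof}
As $L^{k+1}(M)$ is reflexive, $g$ is differentiable almost everywhere. Its mollifications converge boundedly and $*$-strongly, and their derivatives converge almost everywhere in $L^{k+1}(M)$, with bound $L$. By H\"older's inequality, $d\omega(g)$ is given by the Leibniz rule and satisfies the stated bound. If $g$ is unitary and $k$ is odd, then $d\omega(g)=-\tau((g^*dg)^{k+1})$, which vanishes by cyclicity. If $g$ is a projection and $k$ is even, then $d\omega(g)=\tau((dg)^{k+1})$, which vanishes because $dg$ anticommutes with $2g-1$.

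In b), mollifying and retracting reduces the claim to smooth maps, for which the integral defines a homomorphism on $\pi_k(Y_k)=\zR$. This group is generated by the matrix Bott maps tensored with small projections $q$. Such a map has class $\tau(q)$, and its integral is a fixed nonzero multiple of $\tau(q)$.
\end{proof}

\section{Maps which are small in the $p$-norm}

For $0<\ep\le1$ put
$$
|x|_\ep=\|x\|+\ep^{-1}\|x\|_p .
$$
Let $Z$ be a union of faces of a unit cube. We say that $g:Z\to Y$ is {\it $(C,\ep)$-controlled} if
$$
|g(z)-y_0|_\ep\le C,\qquad |g(z)-g(z')|_\ep\le C|z-z'| .
$$
A {\it $(C,\ep)$-controlled frame} is a map $w:Z\to U(M)$, $C$-Lipschitz in norm, such that $w\cdot y_0$ is $(C,\ep)$-controlled. We need extension results for these maps which are uniform in $\ep$. We get them by the standard method of passing to a product.

Fix a sequence $(\ep_i)$ in $(0,1]$. Let $\N=\ell^\infty(N)$, and let $\J$ be the Banach $*$-ideal of those $x\in\N$ for which $|x|=\sup_i|x_i|_{\ep_i}$ is finite. Put
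$$
\bU(N)=U(\N)\cap(1+\J),\qquad \bY(N)=\{y\in y_0+\J: y_i\in Y(N)\text{ for all }i\},
$$
with the metric of $\J$. If $Y=U(M)$, let $\bG(N)=\bU(N)$. If $Y=\O_a$, let $\bG(N)$ be the unitary group of the Banach $*$-algebra $\{w\in\N:[w,a]\in\J\}$, normed by $\|w\|+|[w,a]|$. A Lipschitz map $Z\to\bY(N)$ is the same as a sequence of $(C,\ep_i)$-controlled maps into $Y(N)$ with a common $C$. Since $[w,a]=(w\cdot a-a)w$, the same holds for $\bG(N)$ and frames.

\begin{lemm}\label{product}
The coordinate maps identify $\pi_k(\bY(N))$ with
$$
\{(t_i): t_i\in\Pi_k,\ \sup\nolimits_i\ep_i^{-p}|t_i|<\infty\}.
$$
If $Y\ne\cS_e$, the inclusion $\bG(N)\subset\bG(M)$ is a weak homotopy equivalence.
\end{lemm}
\begin{proof}
We start with $\bU(N)$, arguing as Palais \cite{pal} does for operator ideals. A projection $q\in\N$ lies in $\J$ if and only if $\tau(q_i)=O(\ep_i^p)$. These projections form a directed set, and on $q\N q$ the norm of $\J$ is equivalent to the operator norm. Let $U_q=U(q\N q)+1-q$.

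If $x\in\J$ and $\eta>0$, the spectral projections of $(x^*x)^{1/2}$ and $(xx^*)^{1/2}$ for $(\eta,\infty)$ lie in $\J$, by Chebyshev's inequality. Hence, given a compact set of elements $1+x\in\bU(N)$, we have $\|x-qxq\|<1/2$ on this set for all large enough $q$. The elements $1+(1-t)x+t\,qxq$, $t\in I$, are invertible. Their unitary parts lie in $\bU(N)$ and vary continuously there, because $\mathbb C1+\J$ is inverse closed in $\N$. This deforms the compact set into $U_q$, and fixes the points which were already in $U_q$. Therefore
$$
\pi_k(\bU(N))=\varinjlim\nolimits_q\pi_k(U(q\N q)).
$$
By the theorem quoted in section 2, $\pi_k(U(q\N q))$ is zero for even $k$, and for odd $k$ consists of the real sequences with $|t_i|\le C\tau(q_i)$ for some $C$. This proves the first claim for $\bU(N)$, and also for the corresponding groups of the corners of $N$.

By Lemma \ref{trans}, the orbit map $\bU(N)\to\bY(N)$ is onto and has local cross sections. Its fibre is $\bU((1-e)N(1-e))$ or $\prod\bU(e_lNe_l)$. The exact sequence now gives the first claim in general.

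The second claim is already proved for $Y=U(M)$. For $Y=\O_a$, the same sections show that $\bG(N)\to\bY(N)$ is a principal bundle, with group $\prod U(e_l\N e_l)$ in the norm topology. The inclusion $N\subset M$ induces isomorphisms on the homotopy groups of the base and of the fibre, and the five lemma applies.
\end{proof}

\begin{prop}\label{local}
Let $R\subset M$ be a II$_1$ subfactor containing $y_0$, possibly $M$ itself. For all $k$ and $C$ there is $C'$ such that the following hold for every $\ep\in(0,1]$.
\begin{enumerate}
\item[a)] If $g:\partial I^{k+1}\to Y(R)$ is $(C,\ep)$-controlled, then $|[g]|\le C'\ep^p$. If $[g]=0$, then $g$ has a $(C',\ep)$-controlled extension $I^{k+1}\to Y(R)$.
\item[b)] Let $k\ge1$, let $g:I^k\to Y(R)$ be $(C,\ep)$-controlled, and let $t\in\Pi_k$ with $|t|\le C\ep^p$. There is a $(C',\ep)$-controlled $g':I^k\to Y(R)$, equal to $g$ on $\partial I^k$, whose difference class with $g$ is $t$.
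\item[c)] Let $Y\ne\cS_e$ and let $\rho$ be a facet of $I^{k+1}$. A $(C,\ep)$-controlled frame on $\rho$ which is $R$-valued on $\partial\rho$ extends to a $(C',\ep)$-controlled frame on $I^{k+1}$ which is $R$-valued on all the other facets.
\end{enumerate}
\end{prop}
\begin{proof}
Suppose that one of the assertions fails. For each $i$ choose $\ep_i$ and data for which it fails with $C'=i$. Together these data form one Lipschitz map into $\bY(R)$ or $\bG(M)$. Lemma \ref{product} gives the bound in a). It also gives a continuous solution to each of the other problems: in a) the class of the map is zero, in b) the sequence $(t_i)$ belongs to $\pi_k(\bY(R))$, and in c) the pair $(\bG(M),\bG(R))$ has trivial relative homotopy groups.

Each of these spaces is an analytic retract of an open subset of an affine Banach space, by the same formulas as for $Y$. So the solution can be made Lipschitz without altering the data; in c) one does this first on the other facets, inside $\bG(R)$. Its coordinates solve all the problems with one constant, which is a contradiction.
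\end{proof}

\section{Regular extensions}

Let $X$ be a unit cube, or the boundary of one of dimension at least $2$, and let $f:X\to Y$ be H\"older with constant $L>0$. Put
$$
h_j=2^{-j},\qquad \ep_j=\min(1,Lh_j^\alpha),\qquad j\ge0 .
$$
Then $\ep_j/2\le\ep_{j+1}\le\ep_j$, and $\ep_j^p$ is comparable to $2^{-js}$, with constants depending on $L$. Let $X_j$ be the subdivision of $X$ into cubes of side $h_j$. Divide $W=X\times(0,1]$ into the {\it flat} cells $Q\times\{h_j\}$ and the {\it tall} cells $Q\times[h_{j+1},h_j]$, where $Q$ runs over the cubes of $X_j$ of all dimensions. These cells have {\it generation} $j$. For each such cell $\sigma$ fix a vertex $x_\sigma$ of $Q$. If $X=\partial I^m$, we may add the {\it lid} $I^m\times\{1\}$ as one more flat cell of generation $0$. Below, the constants $C$ never depend on the cell.

A map $F$ from a subcomplex of $W$ to $Y$ is {\it regular} if on each cell $\sigma$, of generation $j$,
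\begin{equation}\label{reg}
\|F(z)-f(x_\sigma)\|_p\le C\ep_j,\qquad |F(z)-F(z')|_{\ep_j}\le C|z-z'|/h_j .
\end{equation}
A {\it frame} on $\sigma$, or on a subcomplex of $\sigma$, is a map $w$ into $U(M)$, $C/h_j$-Lipschitz in norm, such that $w\cdot y_0$ satisfies (\ref{reg}). We identify $\sigma$ affinely with a unit cube. The formulas
\begin{equation}\label{change}
w^*\cdot F=y_0+w^*\cdot(F-w\cdot y_0),\qquad w\cdot g=w\cdot y_0+w\cdot(g-y_0)
\end{equation}
show that a frame $w$ turns regular maps $F$ into $(C,\ep_j)$-controlled maps $g$, and conversely. It follows that $w^*w'$ is a controlled frame when $w,w'$ are frames, and that a frame times a controlled frame is a frame.

Let $R$ be as in Proposition \ref{local}. An {\it $R$-framing} is a choice of a frame $w_\sigma$ on every cell, such that $w_\sigma^*w_\rho$ is $R$-valued on $\rho$ whenever $\rho\subset\sigma$. A map $F$ is {\it adapted} to it if $w_\sigma^*\cdot F$ takes values in $Y(R)$, on each cell $\sigma$ of its domain. For $R=M$ one can take constant frames, and every map is adapted.

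\begin{lemm}\label{framing}
If $Y\ne\cS_e$, there is an $R$-framing of $W$, lid included, with constants independent of $f$.
\end{lemm}
\begin{proof}
At a vertex $\sigma$ choose $w_\sigma$ with $w_\sigma\cdot y_0=f(x_\sigma)$. We proceed by induction on the dimension of $\sigma$. Let $\rho$ be a facet of $\sigma$, the top one if $\sigma$ is tall, and let $\Gamma$ be the closure of $\partial\sigma\setminus\rho$. It is a Lipschitz retract of $\sigma$.

First we find a frame $w$ on $\Gamma$ such that $w_{\sigma'}^*w$ is $R$-valued on every cell $\sigma'\subset\Gamma$. The complex $\Gamma$ is an open box. It is built from a vertex by a bounded number of elementary expansions, first those of the bottom and then those of the sides. Each expansion adds a closed cell $\sigma'$ which meets the previous part in an open box $\Gamma'$. If $r':\sigma'\to\Gamma'$ is a Lipschitz retraction, extend $w$ over $\sigma'$ as $w_{\sigma'}\,((w_{\sigma'}^*w)\circ r')$.

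Now extend $w$ to $\sigma$ by composing with the retraction onto $\Gamma$. On $\rho$, the controlled frame $w^*w_\rho$ is $R$-valued along $\partial\rho$. Proposition \ref{local} c) extends it to a controlled frame $v$ on $\sigma$ which is $R$-valued on $\Gamma$. Put $w_\sigma=wv$.
\end{proof}

\begin{prop}\label{regular}
Fix an $R$-framing of $W$. Let $A\subset X$ be a union of faces, possibly empty, and let an adapted regular map be given on $A\times(0,1]$. It has an adapted regular extension $F$
\begin{enumerate}
\item[a)] to the $\nu$-skeleton of $W$ (without lid), and also, if $\nu<s$, to the tall cells of dimension $\nu+1$;
\item[b)] to all of $W$, lid included, if $Y=\cS_e$;
\item[c)] to all of $W$, if $Y=\O_a$, $X=I^m$, $A=\emptyset$ and $s\notin\bigcup_{i\ge1}[2i,2i+1]$.
\end{enumerate}
If $A=\emptyset$, the constant of $F$ is independent of $f$ in b), and also on the $\nu$-skeleton in a) provided that $\Pi_k=0$ for all $k<\nu$.
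\end{prop}
\begin{proof}
At the new vertices put $F=w_\sigma\cdot y_0$. Suppose that $F$ is defined on the $k$-skeleton, and let $\sigma$ be a $(k+1)$-cell of generation $j$. On $\partial\sigma$ the map $w_\sigma^*\cdot F$ is controlled, takes values in $Y(R)$, and has the same class as $F$. By Proposition \ref{local} a), this class has size at most $C\ep_j^p$, and if it vanishes then $F$ extends over $\sigma$ as required. This settles the inductive step when $\Pi_k=0$, and proves b) and the last assertion.

Assume now that $\Pi_k\ne0$. The classes of the tall and of the flat $(k+1)$-cells form cochains
$$
c_j\in C^k(X_j;\Pi_k),\qquad o_j\in C^{k+1}(X_j;\Pi_k),
$$
with supremum norms at most $C2^{-js}$. Let $S:C^*(X_{j+1})\to C^*(X_j)$ be the cochain map which sums over the pieces of a cube. It has norm $2^k$ in degree $k$. The obstruction cochain is a cocycle, so with suitable orientations
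\begin{equation}\label{cocycle}
\delta o_j=0,\qquad \delta c_j=o_j-So_{j+1}.
\end{equation}
Let $b_j\in C^k(X_j;\Pi_k)$ vanish on $A$ and satisfy $\|b_j\|\le C2^{-js}$. By Proposition \ref{local} b), we can alter $F$ on the flat $k$-cells by the classes $b_j$, keeping it regular and adapted. The obstructions become
\begin{equation}\label{new}
c_j+b_j-Sb_{j+1},\qquad o_j+\delta b_j .
\end{equation}

{\it The case $k<s$.} The series
$$
b_j=-\sum_{l\ge0}S^lc_{j+l}
$$
has norm at most $C\sum_l2^{kl}2^{-(j+l)s}\le C'2^{-js}$, and vanishes on $A$. With this choice the new $c_j$ are zero, and we extend $F$ over the tall $(k+1)$-cells. By (\ref{cocycle}), the new $o_j$ satisfy
$$
\|o_j\|=\|S^lo_{j+l}\|\le C2^{(k+1)l}2^{-(j+l)s}\quad\text{for all }l.
$$
If $k+1<s$ they vanish, and $F$ extends to the $(k+1)$-skeleton.

To finish a) we must show that they also vanish when $\alpha=1$ and $k+1=p$. Let $Q\subset\zR^{k+1}$ be a $(k+1)$-cube of $X_j$. Since $F$ is norm continuous on $\partial Q\times(0,h_j]$, $o_j(Q)$ is the class of $F(\cdot,h_i)|_{\partial Q}$ for every $i\ge j$. Passing to spectral projections, we may assume that $Y=Y_k$. Let $\bar x$ be the point of $Q$ nearest to $x$. Define $g=f$ on $Q$, and outside $Q$ put
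$$
g(x)=(1-\theta)f(\bar x)+\theta F(\bar x,h_i),\qquad\theta=\min(1,|x-\bar x|/h_i).
$$
By (\ref{reg}), $g$ is Lipschitz for $\|\ \|_{k+1}$, uniformly in $i$. It takes values in $Y_k$ outside a collar of volume $O(h_i)$. Lemma \ref{forms} and Stokes' formula, which holds on almost every larger concentric cube, give $|o_j(Q)|\le Ch_i$. Hence $o_j(Q)=0$.

{\it The case $k>s$}, with $X=I^m$ and $A=\emptyset$. Here we solve from coarse to fine. There are a cochain map $T:C^*(X_j)\to C^*(X_{j+1})$, of norm $2^{-k}$ in degree $k$, and an operator $H$ on $C^*(X_{j+1})$, bounded independently of $j$, such that
$$
ST=1,\qquad SH=0,\qquad 1-TS=\delta H+H\delta .
$$
Indeed, for $m=1$ let $T$ interpolate $0$-cochains linearly and divide $1$-cochains equally between the two halves of an interval. Let $Hc$ be zero at the old vertices, and $(c(\text{left half})-c(\text{right half}))/2$ at a midpoint. For general $m$ use $T^{\otimes m}$ and $\sum_i(TS)^{\otimes(i-1)}\otimes H\otimes1^{\otimes(m-i)}$, with the usual signs.

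Since the cube is contractible, there is $b_0$ with $\delta b_0=-o_0$. Put
$$
b_{j+1}=T(b_j+c_j)-Ho_{j+1}.
$$
Then $Sb_{j+1}=b_j+c_j$, and by (\ref{cocycle}) and induction
$$\delta b_{j+1}=-TSo_{j+1}-\delta Ho_{j+1}=-o_{j+1}.$$
So both cochains in (\ref{new}) vanish. Moreover $\|b_{j+1}\|\le2^{-k}\|b_j\|+C2^{-js}$, which gives $\|b_j\|\le C'2^{-js}$ because $k>s$. Thus $F$ extends to the $(k+1)$-skeleton.

Under the hypothesis of c), every even $k\ge2$ satisfies $k+1<s$ or $k>s$. Hence c) follows.
\end{proof}

\section{H\"older homotopy groups}

Above dimension $\nu$ we give up norm continuity, and ask only that on each cell $\sigma$, of generation $j$,
\begin{equation}\label{weak}
\|F(z)-f(x_\sigma)\|_p\le C\ep_j,\qquad\|F(z)-F(z')\|_p\le C\ep_j(|z-z'|/h_j)^\alpha .
\end{equation}
Regular maps satisfy this condition.

\begin{lemm}\label{boundary}
If $F:W\to Y$ satisfies (\ref{weak}), with or without lid, its extension by $F(x,0)=f(x)$ is H\"older with constant $C'L$. Here $C'$ depends only on $C$ and the dimension.
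\end{lemm}
\begin{proof}
The first inequality gives $\|F(x,t)-f(x)\|_p\le C'Lt^\alpha$. Let $z=(x,t)$ and $z'=(x',t')$, with $t\ge t'$. If $|z-z'|\ge t/2$, compare $F(z)$ and $F(z')$ with $f(x)$ and $f(x')$; for a point of the lid, use any value of $f$. Otherwise $z$ and $z'$ are joined by a bounded number of segments of length $O(|z-z'|)$, each inside a cell of size comparable to $t$, and the second inequality applies.
\end{proof}

\begin{lemm}\label{cone}
Let $m>\nu$, and let $\Omega=[1/4,3/4]^m$, with normalized Lebesgue measure. Suppose that $B\,\bar\otimes\,L^\infty(\Omega)\subset M$, with the product trace. Put $\beta=1$ if $m=\nu+1$, and $\beta=\alpha$ otherwise. Let $g:\partial I^m\to Y\cap B$ satisfy
$$
\|g(z)-y_0\|_p\le\ep,\qquad\|g(z)-g(z')\|_p\le\ep|z-z'|^\beta .
$$
Then $g$ extends to $\hat g:I^m\to Y\cap(B\,\bar\otimes\,L^\infty(\Omega))$, with $\|\hat g-y_0\|_p\le\ep$ and with H\"older constant at most $C\ep$, where $C=C(m,\alpha,p)$.
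\end{lemm}
\begin{proof}
For $\xi\in\Omega$ let $r_\xi:I^m\setminus\{\xi\}\to\partial I^m$ be the radial projection from $\xi$. Let $\hat g(z)$ be the $B$-valued function $\xi\mapsto g(r_\xi(z))$. This extends $g$ and satisfies the first bound. It belongs to $Y$; for $\O_a$, note that its spectral projections have the traces $\tau(e_l)$. Put $t=|z-z'|$. Since $|r_\xi(z)-r_\xi(z')|\le C\min(1,t/|z-\xi|)$,
$$
\|\hat g(z)-\hat g(z')\|_p^p\le C\ep^p\int_\Omega\min\Big(1,\frac t{|z-\xi|}\Big)^{\beta p}d\xi .
$$
The integral is $O(t^{\min(\beta p,m)})$, with an extra factor $\log(2+1/t)$ if $\beta p=m$. We claim that it is $O(t^s)$. If $m>\nu+1$, or if $\alpha=1$, then $\beta p=s<m$. In the remaining case $s<p=\beta p$ and $s\le m$, and the claim is again clear.
\end{proof}

We can now prove the main result.

\begin{theo}\label{main}
Let $M$ be a II$_1$ factor, $1\le p<\infty$, $0<\alpha\le1$ and $n\ge1$. Let $Y$ be $U(M)$, $\cS_e$ or $\O_a$. If $n+1<\alpha p$, or if $\alpha=1$ and $n+1=p$, the natural map
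$$
\pi_n(Y,\|\ \|)\to\pi_n^{\alpha,p}(Y)
$$
is an isomorphism. Otherwise $\pi_n^{\alpha,p}(Y)=0$. Thus the only nonzero groups are
$$
\pi_n^{\alpha,p}(U(M))=\zR\quad(n<\nu\text{ odd}),\qquad \pi_n^{\alpha,p}(\O_a)=\zR^{r-1}\quad(n<\nu\text{ even}).
$$
\end{theo}
\begin{proof}
The first hypothesis says that $n+1\le\nu$. Assume it, and take $R=M$. Observe that if $f$ is norm Lipschitz on $A$, then $(x,t)\mapsto f(x)$ is regular on $A\times(0,1]$.

Let $f:\partial I^{n+1}\to Y$ be H\"older, and let $A$ be the base vertex. Since $\dim W\le\nu$, Proposition \ref{regular} a) gives a regular $F$ on $W$, constant over $A$. By Lemma \ref{boundary}, it is a based H\"older homotopy from $f$ to the norm Lipschitz map $F(\cdot,1)$. This proves surjectivity.

Next let $f:I^{n+1}\to Y$ be H\"older, and norm Lipschitz on $A=\partial I^{n+1}$. The flat cell $I^{n+1}\times\{1\}$ lies in the $\nu$-skeleton, so the same proposition gives a norm continuous extension of $f|_A$ to the cube. This proves injectivity.

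Now assume that $n\ge\nu$, and let $f:X=\partial I^{n+1}\to Y$ be H\"older. The union of $X\times I$ and the lid is bi-Lipschitz to a ball with boundary $X\times\{0\}$. By Lemma \ref{boundary}, it suffices to construct $F$ satisfying (\ref{weak}) on $W$ and on the lid. For $\cS_e$ this is Proposition \ref{regular} b).

In the other two cases, recall that $M$ contains a hyperfinite II$_1$ subfactor, which is isomorphic to its own tensor square. After a unitary conjugation, $y_0$ lies in the first tensor factor $R$. Using the second one we get
$$
R=B_\nu\subset B_{\nu+1}\subset\dots\subset B_{n+1}\subset M,\qquad B_m=B_{m-1}\bar\otimes L^\infty([1/4,3/4]^m).
$$
Choose an $R$-framing by Lemma \ref{framing}, and an adapted regular $F$ on the $\nu$-skeleton by Proposition \ref{regular} a). We extend $F$ over the cells $\sigma$ of dimension $m=\nu+1,\dots,n+1$ in turn, so that (\ref{weak}) holds and $w_\sigma^*\cdot F$ is $B_m$-valued.

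On a cell $\rho\subset\partial\sigma$ we have
$$
g:=w_\sigma^*\cdot F=(w_\sigma^*w_\rho)\cdot(w_\rho^*\cdot F).
$$
Since $w_\sigma^*w_\rho$ is $R$-valued, $g$ takes values in $B_{m-1}$ on all of $\partial\sigma$. By (\ref{change}), it satisfies the hypothesis of Lemma \ref{cone} with $\ep=C\ep_j$; when $m=\nu+1$ this uses that $F$ is regular on $\partial\sigma$. Put $F=w_\sigma\cdot\hat g$ on $\sigma$. By (\ref{change}) again, (\ref{weak}) holds.
\end{proof}

In particular, for $p\ge2$ no contraction of $U(M)$ is Lipschitz in the $p$-norm, or $\alpha$-H\"older with $\alpha>2/p$.

Say that $Y$ has the {\it extension property} if for every $m$ there is $C$ such that each $L$-Lipschitz map from a subset of $\zR^m$ to $Y$ has a $CL$-Lipschitz extension to $\zR^m$.

\begin{coro}
For the $p$-norm, $U(M)$ has the extension property if and only if $p<2$, and $\O_a$ has it if and only if $p<3$. The space $\cS_e$ has it for every $p<\infty$.
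\end{coro}
\begin{proof}
Necessity follows from the values of $\pi_1^{1,p}(U(M))$ and $\pi_2^{1,p}(\O_a)$. In the cases listed, $\Pi_k=0$ for $k<\nu$, so the constants in the proof above do not depend on $f$. Hence every $L$-Lipschitz map $S^n\to Y$, $n\ge1$, has a $C_nL$-Lipschitz extension to the ball. This also holds for $n=0$, by Lemma \ref{trans}, because a unitary $u$ is $e^{ih}$ with $\|h\|_p\le\frac\pi2\|u-1\|_p$. A complete metric space with these filling estimates for all $n$ has the extension property \cite{alm}, \cite{ls}.
\end{proof}

Let $\Sigma_e$ be the set of normal states of $M$ whose support is equivalent to $e$, with the metric
$$
d_p(\f,\psi)=\|\f-\psi\|+\|\supp\f-\supp\psi\|_p .
$$
These metrics interpolate between the two topologies studied in \cite{av}. Indeed, $d_\infty$ is the metric used there, while for $p<\infty$ the metric $d_p$ induces the norm topology of $M_*$. To see the latter, let $\f_i\to\f$ in norm, with supports $q_i$ and $q$. Then $\f(1-q_i)\to0$, and $\f$ is faithful on $qMq$, so that $\|q-q_i\|_2^2=2\tau(q(1-q_i)q)\to0$.

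\begin{coro}
For $n\ge1$, the $n$-th $\alpha$-H\"older homotopy group of $(\Sigma_e,d_p)$ is $\zR$ if $n$ is even and $n<\nu$, and is zero otherwise.
\end{coro}
\begin{proof}
The map $(\f,t)\mapsto(1-t)\f+t\,\tau((\supp\f)\,\cdot)/\tau(e)$ is a Lipschitz deformation retraction onto a bi-Lipschitz copy of $\O_e$.
\end{proof}

\section{Lifting of H\"older maps}

Consider the maps
$$
U(M)\to\O_a,\quad u\mapsto uau^*,\qquad\text{and}\qquad\cS_e\to\O_e,\quad v\mapsto vv^* .
$$
Call one of them a {\it H\"older fibration} if every H\"older map from a cube, of any dimension, to the base has a H\"older lifting. This is equivalent to the homotopy lifting property for cubes. Indeed, two liftings over a face differ by a H\"older map into the structure group, and this map extends to the cube by projection onto the face.

\begin{theo}\label{lift}
Let $M$ be a II$_1$ factor and $1\le p<\infty$. If $\alpha<1$, each of the two maps above is a H\"older fibration if and only if
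$$
\alpha p\notin\bigcup_{i\ge1}\,[2i,2i+1].
$$
If $\alpha=1$ and the integer part of $p$ is even, neither of them is.
\end{theo}
\begin{proof}
Suppose first that $\alpha<1$ and that $s$ lies in none of the intervals. It suffices to lift a H\"older map $f:I^m\to\O_a$ to $U(M)$, because for $a=e$ a lifting $u$ gives the lifting $ue$ to $\cS_e$.

Let $F$ be the regular map on $W$ given by Proposition \ref{regular} c). Choose $\theta<1$ so close to $1$ that the norm of $F(x,\theta^i)-F(x,\theta^{i+1})$ is uniformly small. With the notation of Lemma \ref{trans}, put
$$
u_i(x)=u(F(x,\theta^i),F(x,\theta^{i+1})).
$$
Expanding $(b^*b)^{-1/2}$ in a power series, we get from (\ref{reg}) that $\|u_i-1\|_p\le C\theta^{i\alpha}$, and that $u_i$ is $C\theta^{i(\alpha-1)}$-Lipschitz for $\|\ \|_p$. Thus the products $u_i\cdots u_0$ converge in $p$-norm to a unitary valued map $u$, and since $\alpha<1$,
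$$
\|u(x)-u(x')\|_p\le C\sum_i\min(\theta^{i\alpha},\theta^{i(\alpha-1)}|x-x'|)\le C'|x-x'|^\alpha .
$$
We have $f=u\cdot F(\cdot,1)$. The map $F(\cdot,1)$ is norm Lipschitz, and finitely many steps of the same kind, along a contraction of the cube, give it a norm Lipschitz lifting. Hence $f$ lifts.

For the negative statements we find a H\"older map $f$ from a cube to $\O_a$ such that $e_1(f)$ has no H\"older lifting to $\cS_{e_1}$. This covers both maps.

{\it The case of even $\nu\ge2$.} This includes $\alpha<1$ with $2i<s\le2i+1$, and the assertion for $\alpha=1$. Take a norm Lipschitz map $g:(I^\nu,\partial I^\nu)\to(\O_a,a)$ with $[e_1(g)]\ne0$. By Theorem \ref{main} there is a H\"older map $f$ on $I^{\nu+1}$ which equals $g$ on one facet, and equals $a$ on the union $\Gamma$ of the others.

Suppose that $v$ is a H\"older lifting of $e_1(f)$. On $\Gamma$ it takes values in $U(e_1Me_1)$. Replacing $v$ by $v\,(v\circ r)^*$, where $r$ is a Lipschitz retraction onto $\Gamma$, we may assume that $v=e_1$ there. Let $v_0$ be a norm Lipschitz lifting of $e_1(g)$. By the exact sequence, its restriction to $\partial I^\nu$ has a nonzero class in $\pi_{\nu-1}(U(e_1Me_1),\|\ \|)$. But $v^*v_0:I^\nu\to U(e_1Me_1)$ is a H\"older extension of this restriction, contrary to Theorem \ref{main}.

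{\it The case where $\alpha<1$ and $s=k$ is an even integer.} Here we superpose Bott maps at all scales. Let $\beta$ be a smooth $\mathbb Z^k$-periodic map from $\zR^k$ to the projections of some $M_{2n}(\mathbb C)$, equal to $1_n\oplus0$ near $\partial I^k$, and with Chern number one on $I^k$. For a small $\gamma>0$, choose embeddings $\iota_i:M_{2n}(\mathbb C)\to M$, $i\ge0$, with orthogonal ranges, which send minimal projections to projections of trace $\gamma2^{-ik}$, and satisfy $\iota_i(1_n\oplus0)\le e_1$ and $\iota_i(0\oplus1_n)\le e_2$. On $X=I^k$ put
$$
q_j(x)=e_1+\sum_{i<j}\iota_i\big(\beta(2^ix)-\beta(0)\big),\qquad q=\lim_jq_j .
$$
The projection valued map $q_j$ is $C2^j$-Lipschitz in norm and equals $e_1$ on $\partial X$. Its class is $j\gamma$, and $\|q-q_j\|_p^p\le C2^{-jk}$. As $k<p$,
$$
\|q(x)-q(x')\|_p^p\le C\sum_i2^{-ik}\min(1,2^i|x-x'|)^p\le C'|x-x'|^k ,
$$
so $q$ is H\"older. Let $f$ have the spectral projections $q,\ e_1+e_2-q,\ e_3,\dots,e_r$.

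Suppose that $q$ has a H\"older lifting $v:X\to\cS_{e_1}$. On $\partial X$, which has dimension $\nu=k-1<s$, it takes values in $U(e_1Me_1)$. By Proposition \ref{regular} a), it has a regular extension to $\partial X\times(0,1]$ with values in that group. By b), this extends to a regular map $V:X\times(0,1]\to\cS_{e_1}$. The maps $E_j=V(\cdot,h_j)V(\cdot,h_j)^*$ equal $e_1$ on $\partial X$, and all have the same class. They are $C2^j$-Lipschitz in norm, and $\|E_j-q_j\|_p^p\le C2^{-jk}$. We shall show that $[E_j]-[q_j]$ is bounded, which contradicts $[q_j]=j\gamma$.

Take a smooth real function $\chi$ which vanishes near $0$ and satisfies $|\chi(t)-t|\le1/4$ on $[-1,1]$. Put $D=\chi(E_j-q_j)$. Then $D$ is $C2^j$-Lipschitz in norm, and the support of each $D(x)$ has trace at most $C2^{-jk}$. Since $\|q_j+D-E_j\|\le1/4$, the spectral projection $E'$ of $q_j+D$ for $(1/2,\infty)$ is $C2^j$-Lipschitz in norm, and is homotopic to $E_j$ relative to $\partial X$.

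The ranges of $D$ and $q_jD$ span a subspace which reduces both $q_j$ and $D$, and on its complement $E'=q_j$. So the support of $E'-q_j$ has trace at most $C2^{-jk}$. It follows that $\|E'-q_j\|_1\le C2^{-jk}$, and that $E'-q_j$ is $C2^j2^{-jk}$-Lipschitz for $\|\ \|_1$. Therefore the $k$-form $\omega(E')-\omega(q_j)$ is bounded independently of $j$, and Lemma \ref{forms} b) ends the proof.
\end{proof}

\begin{rema}
Take $p=2$. Every Lipschitz family of equivalent projections over a cube is implemented by an $\alpha$-H\"older family of unitaries, for each $\alpha<1$. On the other hand, the proof gives a Lipschitz family over $I^3$ which is implemented by no Lipschitz family of partial isometries.

Theorem \ref{lift} leaves out the case where $\alpha=1$ and the integer part of $p$ is odd. The sum which estimates $u$ then loses a logarithm. Whether Lipschitz liftings exist in this case remains open.
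\end{rema}

\end{document}
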